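\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lb}{\label}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Backtransfer and Breakdown of Self-Similarity in Free Decay:\\ A Proof for the EDQNM Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eyink and Thomson predicted on phenomenological grounds that decaying 3D
turbulence with low-wavenumber spectrum $Ak^n$ is not self-similar when
$n$ is close to 4. We prove this for the eddy-damped quasi-normal
Markovian closure at infinite Reynolds number, with no assumption on the
form of the evolving spectrum. The energy of every nonzero solution
decays more slowly than Kolmogorov's $t^{-10/7}$, by a positive power of
$t$. For every $1\le n<4$ the late-time spectrum at large scales is
comparable to $Ak^n+v^2\ell^5k^4$, where $v^2$ is the energy and $\ell$
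the integral scale. There is an $n_*<4$ such that, for $n_*<n<4$, two
length-scales separate as a power of time and no self-similar solution
exists. The optimal value of $n_*$ is not determined.
\end{abstract}

\newpage

How fast isotropic turbulence loses its energy is an old question,
surveyed in chapter VII of Lesieur$^1$. The classical answer rests on
two hypotheses. One is the self-similarity of von K\'arm\'an and
Howarth$^2$,
\be E(k,t)=v^2(t)\ell(t)F(k\ell(t)). \lb{ss} \ee
The other is the permanence of large eddies (PLE), by which a spectrum
$Ak^n$ at small $k$ keeps its coefficient. Together they give
$v^2\propto t^{-2(n+1)/(n+3)}$, which for $n=4$ is the $10/7$ law of
Kolmogorov$^3$. However, nonlinear transfer feeds the large scales with
a spectrum $C(t)k^4$, as Proudman and Reid$^4$ found. In the Burgers
equation$^5$ and the Kraichnan model$^6$ such a backtransfer can overtake
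the initial spectrum and create a second length-scale.

Eyink and Thomson$^7$ argued that the same happens in 3D turbulence. They
assumed a piecewise power-law spectrum, with $C$ growing as a positive
power of $\ell$, and obtained a threshold $n_c<4$. Numerical solutions of
the eddy-damped quasi-normal Markovian (EDQNM) closure$^{1,8}$ gave
$n_c\approx3.45$. They conjectured that the closure has no self-similar
solution for $n_c<n<4$. The later EDQNM studies known to us are
numerical$^{9,10}$. Direct simulations with $n=4$ report decay close to
the $10/7$ law$^{11,12}$. We know of no proof, even within the closure,
that $C$ grows as a power.

Here we prove that it does, and we derive the two-scale decay from the
closure equation for all $n$ in an interval $(n_*,4)$. The mechanism is
that of reference 7. The new step is an inequality showing that the
backtransfer coefficient is at least a fixed fraction of its own integral
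over $\ln t$. To prepare it we use monotone functionals of the spectrum,
a device borrowed from the theory of wave kinetic equations$^{13,14}$.

The inviscid closure$^{1,15}$ is
\be \partial_tE(k)=\Gamma(k)-\eta(k)E(k), \lb{eq} \ee
\[ \Gamma(k)=\iint\theta\,\frac{k^2S^2(N_{kpq}+N_{kqp})}{(kpq)^3}E(p)E(q)\,dp\,dq,
\qquad
\eta(k)=\iint\theta\,\frac{2p^2S^2N_{kpq}}{(kpq)^3}E(q)\,dp\,dq. \]
The integrals run over triangles with sides $k,p,q$ and area $S$, and
$N_{kpq}=k^2p^2+(q^2-k^2)(q^2-p^2)$. (The usual coefficient $xy+z^3$
equals $2S^2N_{kpq}/k^3p^3q^2$.) With the standard eddy damping$^{16}$,
\[ \theta=\Theta(m_k+m_p+m_q),\qquad m_k^2=\int_0^kp^2E(p)\,dp, \]
where $\Theta(m)=(1-e^{-\lambda mt})/\lambda m$ or $t/(1+\lambda mt)$, and
$\lambda>0$. We use only that $\Theta$ is continuous and nonincreasing,
that $m\Theta$ is nondecreasing, and that $\Theta\asymp t/(1+mt)$. The
constants in $\lesssim$ and $\asymp$ depend only on $\Theta$, unless we
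say otherwise. Put
\[ v^2=\int E\,dk,\qquad H=\int\frac Ek\,dk,\qquad \ell=\frac H{v^2},\qquad
L=vt,\qquad C=v^2L^5=v^7t^5. \]

We start the evolution at $t=1$. A {\it solution} is a spectrum $E\ge0$
that is absolutely continuous in $t$ and obeys (\ref{eq}) for each $k>0$,
has locally bounded energy, and satisfies
\be \sup_{k\ge1}\,k^{-2}\int_1^Tm_k^3\,dt<\infty\qquad\mbox{for all }T. \lb{class} \ee
This holds for any spectrum with a tail $O(k^{-5/3})$, locally uniformly
in time. We show at the end that a global solution exists for all data
with $v^2+H<\infty$. Uniqueness is not needed.

\medskip
\noindent{\bf Theorem 1.} {\it There is a $\delta\in(0,1/3)$, depending
only on $\Theta$, such that every nonzero solution has a time $t_*$ with}
\be C(t)\gtrsim(t/t')^\delta\,C(t'),\qquad t\ge t'\ge t_*. \lb{growth} \ee
{\it In particular $v^2(t)\ge{\rm const}\cdot t^{-(10-2\delta)/7}$, with a
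positive constant depending on the solution.}

\medskip
\noindent{\bf Theorem 2.} {\it Let $E(k,1)$ be bounded and nonzero.
Suppose that, as $k\to0$, either $E(k,1)\sim Ak^n$ with $A>0$ and
$1\le n<4$, or $E(k,1)=O(k^4)$. Then for all large $t$ we have
$\ell\asymp L$ and}
\be e^{-c_1kL}E(k,1)+c_2Ck^4\ \le\ E(k,t)\ \le\ E(k,1)+c_3Ck^4,\qquad kL\le\kappa.
\lb{two} \ee
{\it The positive constants $c_1,c_2,c_3,\kappa$ depend only on $\Theta$.}

\medskip
\noindent{\bf Theorem 3.} {\it In Theorem 2 let $n_*<n<4$, where
$n_*=4-7\delta/(2+\delta)$, and put $\ell_*=(C/A)^{1/(4-n)}$. Then
$\ell_*/\ell$ grows at least as a positive power of $t$. For large $t$,}
\[ \frac{E(k,t)}{Ak^n}\to1\quad\mbox{as }k\ell_*\to0,\qquad\qquad
E(k,t)\asymp Ck^4\quad\mbox{for }\ 1/\ell_*\le k\le\kappa/L. \]
{\it The fraction of the energy at $k<1/\ell_*$ is $\asymp(\ell/\ell_*)^5$.
No such solution has the form (\ref{ss}).}

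\medskip
We begin with the geometry of a triad. For $q\le p$ write
\[ r=q/p,\qquad\rho=r^2,\qquad a=k^2/p^2=1+\rho+2rx,\qquad -1\le x\le1. \]
Then $N_{kpq}+N_{kqp}=k^2p^2B$ and $N_{kqp}=k^2p^2D$, where
\[ B=1+\rho+(1-\rho)^2/a,\qquad D=\rho+(1-\rho)(1/a-1). \]
We have $1-x^2\le a$, $1\le B\le6$ and $(1-x^2)|D|\lesssim r$. Since
$S^2=p^2q^2(1-x^2)/4$ and $dk=pq\,dx/k$, relabelling the sides gives
\begin{align}
\int\psi\,\Gamma\,dk&=\frac12\iint_{q<p}p^2E(p)E(q)\int\theta\,(1-x^2)B\,\psi(k)\,dx\,dp\,dq, \lb{wg}\\
\int\psi\,\eta E\,dk&=\frac12\iint_{q<p}p^2E(p)E(q)\int\theta\,(1-x^2)\,[(B-D)\psi(p)+D\psi(q)]\,dx\,dp\,dq. \lb{wl}
\end{align}

Let $\av f=\frac34\int_{-1}^1(1-x^2)f\,dx$. A standard integral$^{17}$ gives
$\av{a^\alpha}={}_2F_1(-\alpha,-\alpha-\frac32;\frac52;\rho)$. In the power
series of $\av{1/a}$ and of $\av{\ln a}$, all coefficients after the first
nonzero one are negative. Their sums at $\rho=1$ are $3/4$ and
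$2\ln2-5/6>0.55$. The coefficients of $\av{a^{-2}}$ are
$3(j+1)/[(2j+1)(2j+3)]\le0.4$ for $j\ge1$. Hence
\be 1-\frac\rho4\le\av{1/a}\le1,\qquad\av{\ln a}\ge0.55\rho,\qquad
\av{a^{-2}}\le1+\frac{0.4\rho}{1-\rho},\qquad\av D\ge\frac{3\rho}4. \lb{mom} \ee
Write $\theta_q=t/(1+tm_q)$ and $G=\int\theta_q\,qE(q)\,dq$.

\medskip
\noindent{\bf Lemma 1.}
{\it
\begin{itemize}
\item[(i)] $\displaystyle\frac{k^2t}{1+kL}\int_0^{k/2}E\,dq\ \lesssim\ \eta(k)\ \lesssim\ k^2tv^2+kG$.
\item[(ii)] A pair $q<p$ contributes $\lesssim k^3\theta_qE(p)E(q)/pq$ to
$\Gamma(k)$, and $\lesssim\theta_p\,pE(p)E(q)$ to $\int\Gamma\,dk/k$. Thus
$\Gamma\lesssim k^3tH^2$ and $\int\Gamma\,dk/k\lesssim v^2G$.
\item[(iii)] For $k\le K$, $\ \Gamma(k)\gtrsim k^4\sum_P\theta_{2P}P^{-3}\big(\int_P^{2P}E\big)^2$,
summed over $P=K,2K,4K,\dots$
\item[(iv)] For $k\le k'$, the part of $\Gamma(k)$ due to pairs with
$p+q\ge2k'$ is $\lesssim(k/k')^3\Gamma(k')$.
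\end{itemize}}

\noindent{\it Proof.} (i) Parametrize $p$ as above, with $k$ and $q$ as
the two given sides. The coefficient of $E(q)$ in $\eta(k)$ is
$\frac12q^2\int\theta(1-x^2)D\,dx$ for $q\ge k$, and
$\frac12k^2\int\theta(1-x^2)(B-D)\,dx$ for $q\le k$. The upper bound
follows. The first coefficient is nonnegative by Chebyshev's inequality,
because $\theta$ and $D$ both decrease with $x$ and $\av D\ge0$.

In the second, $B-D=2-\rho-\rho(1-\rho)/a$ is positive for $a\ge1$. The
range $a\le1$ has length $u=1-r/2$ in $x$. There $\theta$ lies between
some $\theta'$ and $2\theta'$, and $\int(1-x^2)dx=u^2(1-u/3)\ge5u/12$. So
this range contributes at least
$\theta'u[\frac5{12}(2-\rho)-2\rho(1-\rho)]>0$. Finally, for $q\le k/2$ we
have $B-D\ge1$ and $\theta\gtrsim t/(1+kL)$, since $m_{2k}\le2kv$.

(ii) Use $S\le kq/2$ and $B\le6$. For the integral use (\ref{wg}) and
$(1-x^2)/k\le1/p$.

(iii), (iv) By Heron's formula, when $q<p$ and $p+q\ge2k$ the kernel of
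$\Gamma$ is comparable to
\[ \Theta(m_p)\,k\,[k^2-(p-q)^2]_+\;p/q^3. \]
This gives (iv). For (iii), divide $[P,2P]$ into at most $3P/k$ intervals
of length at most $k/2$. When $p,q$ lie in the same interval the kernel is
$\gtrsim\theta_{2P}k^3P^{-2}$. Now apply the Schwarz inequality to the sum
over intervals. $\Box$

\medskip
In particular $\eta\ge0$. For $\tau\le t$, integration of (\ref{eq})
therefore gives
\be e^{-\int_\tau^t\eta}\Big[E(k,\tau)+\int_\tau^t\Gamma\Big]\ \le\ E(k,t)\ \le\
E(k,\tau)+\int_\tau^t\Gamma. \lb{duh} \ee
The time integral of $\eta$ is finite. Indeed, integration by parts gives
$G\lesssim tv^2+\int_1^\infty q^{-2}m_q\,dq$, and this is locally in $L^3$
in time by (\ref{class}). Hence a nonzero solution never vanishes.

We next need to know that energy cannot linger at scales much smaller
than $L$. The difficulty is that $\theta$ depends on the spectrum, and
may be much smaller for forward than for backward transfers.

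\medskip
\noindent{\bf Lemma 2.} {\it The energy is nonincreasing, and for all
$K>0$ and $t\ge1$,}
\be \int_t^\infty\frac{\tau m_K^4}{1+\tau m_K}\,d\tau\lesssim K^2v^2(t). \lb{flux} \ee

\noindent{\it Proof.} Take $\psi(k)=[1+(k/K)^s]^{-1}$, where $s>0$ is a
small absolute constant. The function $w=-k\psi'$ obeys
$|d\ln w/d\ln k|\le s$. Put $W=w/k^2$. Subtracting (\ref{wl}) from
(\ref{wg}) gives
\be \frac d{dt}\int\psi E\,dk=-\frac12\iint_{q<p}W(p)\Big[\int\theta h\,dx\Big]dm_q^2\,dm_p^2,
\lb{lyap} \ee
\[ h=\frac{1-x^2}\rho\,(B\phi+D\chi),\qquad
\phi=\frac{\psi(p)-\psi(k)}{w(p)},\qquad\chi=\frac{\psi(q)-\psi(p)}{w(p)}. \]

To justify (\ref{lyap}), use first $(\psi-\psi(R))_+$, for which gain and
loss are separately integrable. After the $x$-integration the integrand is
$\lesssim\theta_p\,pq\,\psi(q)E(p)E(q)$, uniformly in $R$. The range $p\le1$
contributes at most $tv^4$. A dyadic shell $P\le p\le2P$ with $P\ge1$
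contributes at most a $K$-dependent multiple of
\[ P^{-1}m_{2P}\Big(v^2+\sum_{Q=1,2,4,\dots,P}Q^{-1-s}m_{2Q}^2\Big). \]
By H\"older's inequality and (\ref{class}), the integral of this over a
bounded time interval is $O(P^{-s})$. So we may let $R\to\infty$ by
dominated convergence.

\smallskip
{\it Step 1: the angular integral.} We claim that
$I(x)=\int_{-1}^xh\,dx'$ satisfies
\be I(x)\ge-\beta,\qquad I(1)\ge\gamma,\qquad\mbox{with }\ \beta=0.41,\ \ \gamma=0.67. \lb{bg} \ee
Let $\mu=\ln(1/\rho)$ for $r\ge1/3$ and $\mu=2.1$ for $r<1/3$. The bound
on $w$ gives
\[ |\phi-\tfrac12\ln a|\lesssim s\,(a^{s/2}+a^{-s/2})\ln^2a,\qquad\chi\ge(1-r^s)/s. \]
Replacing $\phi$ by $\frac12\ln a$ changes $I$ by $O(s)$ uniformly in $r$,
since $\ln^2a\lesssim\rho$ for $r\le1/2$. Lowering $\chi$ can only lower
$I$, since $D$ decreases and has positive mean. Also $2\chi\ge\mu-O(s)$
for $r\ge1/3$, and $2\chi\ge\mu$ for $r<1/3$ because $\ln9>2.1$. It is
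thus enough to prove (\ref{bg}) with $\beta=0.403$, $\gamma=0.68$ for
\[ h_0=(1-x^2)\,g/2\rho,\qquad g=B\ln a+\mu D. \]
The total integral of $h_0$ is $2\av g/3\rho$, so for $\gamma$ we need
$\av g\ge1.02\rho$.

The function $B\sqrt a$ is convex in $\sqrt a$. It equals $2(1-r^3)$ at
$x=-1$ and $B_1=2-\rho+\rho^2$ at $a=1$, so it is at most 2 between them.
With $-\ln a\le(1-a)/\sqrt a$ this gives
\be ag\ge\rho\mu-T(1-a)\quad\mbox{for }a\le1,\qquad T=2-(1-2\rho)\mu. \lb{left} \ee

Suppose first that $r\ge1/3$. For $a\ge1$ the function $aB\ln a$ is
convex, so
\[ ag\ge\rho\mu+[B_1-(1-2\rho)\mu](a-1)\ge0, \]
because $(1-2\rho)\mu\le\frac79\ln9<\frac74\le B_1$. For $a\le1$ we use
$T\le2.9r$. To check this, note that $f(r)=2.9r-T$ has
$f''=12+2r^{-2}+8\ln r>13$, while $f>0.05$ and $0<f'<1$ at $r=2^{-1/2}$.
Hence $f>0.05-1/26>0$. Using $1-x^2\le a$ and $dx=da/2r$, the negative
part of $h_0$ has integral at most
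\[ \frac1{4r^3}\int_0^{r(2-r)}(2.9rb-\rho\mu)_+\,db
=\frac{[2.9(2-r)+2\ln r]_+^2}{23.2}<0.403, \]
the maximum being at $r=2/2.9$. For the mean, put $u=1-\rho$. From
$\ln a\ge1-1/a$, $\mu\ge u+u^2/2$ and (\ref{mom}),
\[ \av g/\rho\ge0.55(2-u)-\frac{u^2}4-0.4u+0.75\Big(u+\frac{u^2}2\Big)
=1.1-0.2u+\frac{u^2}8\ge1.02. \]

Suppose next that $r<1/3$. Then $T=4.2\rho-0.1\le3.3\rho$ and $1-a\le5/9$,
so (\ref{left}) gives $g\ge0$ for $a\le1$. With $z=1/a-1$, the bound
$\ln a\ge-z$ gives, for all $a$,
\[ g\ge g_0=2.1\rho+(0.1-1.1\rho-\rho^2)z-(1-\rho)^2z^2. \]
By (\ref{mom}), $-\rho/4\le\av z\le0$ and $(1-\rho)^2\av{z^2}\le0.9\rho$.
Hence $\av{g_0}\ge1.175\rho$. Now $g_0$ is concave in $z$ and positive at
$z=0$. The function equal to $g$ for $a\le1$ and to $g_0$ for $a>1$
therefore changes sign at most once, from positive to negative, and its
mean is positive. Its weighted partial integrals are thus nonnegative, and
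so are those of $h_0$. This proves (\ref{bg}).

\smallskip
{\it Step 2: the variation of $\theta$.} Put $\theta^0=\Theta(m_p+m_q)$
and $Y=m_{2p}/(m_p+m_q)$. As $x$ increases, $\theta$ decreases and stays
between $\theta^0$ and $\theta^0/(1+Y)$. Integration by parts and
(\ref{bg}) give
\[ \int\theta h\,dx\ge\theta^0\Big(\frac{\gamma+\beta}{1+Y}-\beta\Big). \]
Let $\nu$ be the measure $\theta^0W(p)\,dm_q^2\,dm_p^2$ on $q<p$. Its mass
$J$ is finite for almost every $t$, by the domination above. If $\bar Y$
is the mean of $Y$ under $\nu/J$, Jensen's inequality gives
\be -\frac d{dt}\int\psi E\,dk\ge\frac J2\,\frac{\gamma-\beta\bar Y}{1+\bar Y}. \lb{jen} \ee

We show that $\bar Y\le1.6$. Use $m=m_p$ and $u=m_q/m_p$ as variables,
and let $p(m)$ be the least $p$ with $m_p=m$. Then
$d\nu=4W(p(m))\,m^3u\,\Theta(m+mu)\,du\,dm$ and $Y=\Omega/(1+u)$, where
$\Omega=m_{2p}/m$.

At fixed $m$ the mean of $1/(1+u)$ is at most $2/3$. Indeed,
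$(1+u)\Theta(m+mu)$ is nondecreasing in $u$, while
$\frac u{1+u}(\frac23-\frac1{1+u})$ changes sign once, from negative to
positive, and has integral $\frac76-\frac53\ln2>0$ over $[0,1]$.

If $\Omega>b\ge1$, then $p(bm)\le2p(m)$, and so
$W(p(m))\le2^{2+s}W(p(bm))$. Also
$m^3\Theta(m+mu)\le b^{-2}(bm)^3\Theta(bm+bmu)$. Changing variable to $bm$
gives
\[ \nu\{\Omega>b\}\le2^{2+s}b^{-3}J. \]
The mean of $\Omega$ is therefore at most
$\int_0^\infty\min(1,2^{2+s}b^{-3})\,db=\frac32\,2^{(2+s)/3}$. Thus
$\bar Y\le2^{(2+s)/3}\le1.6$ for small $s$.

Since $\gamma-1.6\beta>0$, the right side of (\ref{jen}) is $\gtrsim J$.
As $W$ is decreasing, the range $p\le K$ alone gives
$J\gtrsim K^{-2}tm_K^4/(1+tm_K)$. Integration in time yields (\ref{flux}).
Letting $K\to\infty$ in the nonincreasing quantity $\int\psi E\,dk$ shows
that the energy is nonincreasing. $\Box$

\medskip
The next lemma describes one doubling of the time. Energy that is neither
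at very large nor at very small scales must produce backtransfer.

\medskip
\noindent{\bf Lemma 3.} {\it With $v,L,C$ evaluated at $t$,}
\be \int_t^{2t}G\,d\tau\lesssim L,\qquad\int_t^{2t}\eta(k)\,d\tau\lesssim kL+(kL)^2. \lb{damp} \ee
{\it For any $K>0$ and $M\ge1$ there is a $\xi\in[0,1]$ such that}
\be v^2(2t)\le\sup_{t\le\tau\le2t}\int_0^KE(k,\tau)\,dk+O(M^{-2/3}v^2)+\xi v^2, \lb{split} \ee
\be \int_t^{2t}\Gamma(k)\,d\tau\gtrsim M^{-4}\xi^2Ck^4\qquad\mbox{for }k\le K. \lb{gain} \ee

\noindent{\it Proof.} Let $y=\tau m_q(\tau)\le2qL$ and $Z=y^4/(1+y)$, and
let a bar denote the average over $\tau\in[t,2t]$. By (\ref{flux}),
$\bar Z\lesssim(qL)^2$. Integration by parts gives
\[ G\lesssim\frac1\tau\int_0^\infty\frac{y^2}{1+y}\,\frac{dq}{q^2}. \]
Bound $y^2/(1+y)$ by $4(qL)^2$ for $qL\le1$ and by $Z^{1/3}$ for $qL>1$.
Jensen's inequality then gives $\bar G\lesssim L/t$. With Lemma 1(i) this
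proves (\ref{damp}).

Since $y^2\lesssim Z^{1/2}+Z^{2/3}$, the average energy above $M/L$ is at
most
\[ 2\int_{M/L}^\infty\overline{m_q^2}\,q^{-3}dq\lesssim M^{-2/3}v^2. \]
Let $e(\tau)$ be the energy between $K$ and $M/L$, taken as zero if
$K\ge M/L$, and put $\xi=\bar e/v^2$. Then (\ref{split}) follows from
$v^2(2t)\le v^2(\tau)$. For $P\le M/L$ we have $\theta_{2P}\gtrsim t/M$.
Lemma 1(iii) and the Schwarz inequality give
$\Gamma(k)\gtrsim k^4(t/M)(L/M)^3e^2$. As $t^2L^3v^4=C$, this yields
(\ref{gain}). $\Box$

\medskip
We can now treat the $k^4$ backtransfer itself.

\medskip
\noindent{\it Proof of Theorem 1.} Let a subscript $i$ denote the value at
$t_i=2^i$, and define
\[ \Sigma_j=\sum_{i=0}^jC_i,\qquad\Lambda_j=(t_j^2\Sigma_j)^{1/7}. \]
Since $L^7=t^2C$, we have $L_i\le2^{-2(j-i)/7}\Lambda_j$ for $i\le j$.
Summing (\ref{damp}) gives
\be \int_1^{t_{j+1}}\eta(k)\,d\tau\lesssim k\Lambda_j+(k\Lambda_j)^2. \lb{surv} \ee
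By (\ref{duh}), the modes below $K=1/\Lambda_j$ therefore keep a fixed
fraction of all the energy they have held or received up to time $t_j$.

Apply Lemma 3 with this $K$ at each $t_i$, $i<j$. The first term in
(\ref{split}) is $\lesssim v_j^2$. Raise (\ref{split}) to the power $7/2$
and multiply by $t_{i+1}^5$ to get
\be C_{i+1}\lesssim2^{-5(j-i)}C_j+M^{-7/3}C_i+\xi_i^2C_i. \lb{rec} \ee
By (\ref{gain}), $E(k,t_j)\gtrsim M^{-4}k^4\sum_{i<j}\xi_i^2C_i$ for
$k\le K$. The energy of these modes is at most $v_j^2$, so
\[ \sum_{i<j}\xi_i^2C_i\lesssim M^4v_j^2\Lambda_j^5=M^4C_j^{2/7}\Sigma_j^{5/7}. \]
Sum (\ref{rec}) over $i<j$, and fix $M$ so large that the middle term
contributes at most $\Sigma_j/2$. Since $C_j\le\Sigma_j$, we obtain
\be \Sigma_j\le2C_0+c\,C_j^{2/7}\Sigma_j^{5/7}, \lb{key} \ee
where $c$ depends only on $\Theta$.

Next, $\Sigma_j\to\infty$. Some shell $[P,2P]$ has positive energy at
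$t=1$, and hence throughout $[1,2]$. By Lemma 1(iii), $\int_1^2\Gamma\,d\tau$
exceeds a positive multiple of $k^4$ for $k\le P$. As $\Lambda_j\to\infty$,
(\ref{surv}) and (\ref{duh}) show that
$v_j^2\Lambda_j^5=C_j^{2/7}\Sigma_j^{5/7}$ stays away from zero. This is
impossible if $\sum C_j$ converges.

For large $j$, then, $\Sigma_j\ge4C_0$, and (\ref{key}) gives
$C_j\ge\epsilon\Sigma_j$ with $\epsilon\in(0,1)$ depending only on
$\Theta$. Thus $\Sigma_j\ge\Sigma_{j-1}/(1-\epsilon)$. Because $v$ is
monotone, $C(t)\asymp\Sigma_j$ for $t_j\le t\le t_{j+1}$. This proves
(\ref{growth}) for any $\delta<1/3$ with $2^\delta\le1/(1-\epsilon)$.
$\Box$

\medskip
The proof also shows that $L(t)\asymp\Lambda_j$ for $t_j\le t\le t_{j+1}$,
and that $v(2t)\asymp v(t)$, once $t$ is large. So (\ref{surv}) becomes
\be \int_1^t\eta(k)\,d\tau\lesssim kL(t)\qquad\mbox{for }kL(t)\le2. \lb{surv2} \ee
We turn now to the competition between the backtransfer and the initial
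spectrum.

\medskip
\noindent{\it Proof of Theorem 2.} Throughout, $t$ is large. First note
that
\be E(k,1)\lesssim v^2L^2k\qquad\mbox{for }kL\le1. \lb{init} \ee
If $E(k,1)\sim Ak^n$, this holds because $n\ge1$ and (\ref{surv2}) gives
$v^2\gtrsim AL^{-n-1}$. If $E(k,1)=O(k^4)$, it holds because $C\to\infty$.

\smallskip
{\it Step 1: the integral scale.} Put $K=1/L(t)$ and write
$\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ comes from $p+q\ge2K$. Let
$k\le K/2\le k'\le K$. Lemma 1(iv), (\ref{duh}) and (\ref{surv2}) give
$\int_1^t\Gamma'(k)\,d\tau\lesssim(k/K)^3E(k',t)$. Averaging over $k'$,
\[ \int_1^t\Gamma'(k)\,d\tau\lesssim v^2L^4k^3. \]
The part $\Gamma''$ involves only modes below $2K$, for which
$E(p,\tau)\lesssim E(p,t)$ when $\tau\le t$. Lemma 1(ii) therefore gives
\[ \int_1^t\!\!\int\Gamma''\,\frac{dk}k\,d\tau\lesssim t^2Kv^4=v^2L,\qquad
\int_1^t\Gamma''(k)\,d\tau\lesssim k^3t^2H^2(t). \]
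The modes above $K/2$ contribute at most $2v^2L$ to $H$. With (\ref{init})
and (\ref{duh}) we get, first for $H$ and then for $E$,
\be H\lesssim v^2L,\qquad\qquad E(k,t)\lesssim v^2L^2k\quad\mbox{for }kL\le1/2. \lb{low} \ee

{\it Step 2: the lower bound.} Apply Lemma 3 on $[t/2,t]$ with
$K=\kappa/L(t)$. The first term in (\ref{split}) is at most
$K\sup H\lesssim\kappa v^2$. Fixing $\kappa$ small and $M$ large forces
$\xi\gtrsim1$. Then (\ref{gain}), (\ref{duh}) and (\ref{surv2}) give the
lower bound in (\ref{two}). It follows that the energy below $\kappa/L$ is
$\gtrsim v^2$ and that $H\gtrsim v^2L$. Hence $\ell\asymp L$.

\smallskip
{\it Step 3: a bound at all wavenumbers.} We claim that
\be E(k,t)\lesssim\omega(k,t)=v^2L^2k+v^2L^4k^3\qquad\mbox{for all }k. \lb{all} \ee
Let $U(t)=\sup_kE/\omega$. On bounded time intervals $H$ is bounded,
because $dH/dt\lesssim v^2G$. So $U$ is bounded there too, by Lemma 1(ii).
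For large $t$ we have $\omega(k,2t)\asymp\omega(k,t)$, and Lemma 1(ii) with
(\ref{low}) gives $\int_t^{2t}\Gamma\,d\tau\lesssim\omega(k,t)$.

Let $M'$ be a large constant. If $kL\ge M'$, Lemma 1(i) and Step 2 give
$\int_t^{2t}\eta\,d\tau\gtrsim M'$. Fixing $M'$ large enough, we get from
(\ref{eq}) that $E(k,2t)/\omega(k,2t)\le\frac12U(t)+O(1)$.

If $kL\le M'$, go back to time $2^{-j}t$. By (\ref{growth}), a fixed $j$
ensures $kL(2^{-j}t)\le1/2$, so (\ref{low}) applies at that time. Adding
the gain over the next $j+1$ doublings gives
$E(k,2t)\lesssim\omega(k,2t)$.

Thus $U(2t)\le\frac12U(t)+O(1)$, which proves (\ref{all}).

\smallskip
{\it Step 4: the upper bound.} In Lemma 1(ii), for given $q$ the variable
$p\ge q$ ranges over an interval of length at most $\min(k,2q)$, and
$p\le q+k$. Inserting (\ref{all}) for $E(p)$ gives, at a large time $\tau$,
\be \Gamma(k)\lesssim k^4\left[v^2L^2\tau H+v^2L^4(G+k\tau v^2)\right]. \lb{up} \ee
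Let $kL(t)\le1$ and $2t'\le t$, with $t'$ large. By (\ref{damp}) and
(\ref{low}), the integral of (\ref{up}) over $[t',2t']$ is
$\lesssim C(t')k^4$. By (\ref{growth}), the sum over $t'=t/2,t/4,\dots$ is
$\lesssim C(t)k^4$. On the remaining bounded initial interval $U$ is
bounded, so (\ref{up}) holds there with a constant depending on the
solution. That interval adds a fixed multiple of $k^4$, which is
negligible since $C\to\infty$. Now (\ref{duh}) completes the proof. $\Box$

\medskip
\noindent{\it Proof of Theorem 3.} By Theorem 1,
$L\ge{\rm const}\cdot t^{(2+\delta)/7}$. Since $(n_*+3)(2+\delta)=14$,
\be \Big(\frac{\ell_*}L\Big)^{4-n}=\frac{v^2L^{n+1}}A=\frac{L^{n+3}}{At^2}
\ge{\rm const}\cdot t^{(2+\delta)(n-n_*)/7}. \lb{sep} \ee
The two spectral ranges are read off from (\ref{two}), because
$Ck^4/Ak^n=(k\ell_*)^{4-n}$. The energy below $1/\ell_*$ is
$\asymp C\ell_*^{-5}=v^2(L/\ell_*)^5$.

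Finally, (\ref{two}) shows that $E(k,t)/k^n\to A$ as $k\to0$ at each large
$t$. If (\ref{ss}) held, $v^2\ell^{n+1}$ would therefore be constant. As
$\ell\asymp L$, this contradicts (\ref{sep}). $\Box$

\medskip
It remains to show that solutions exist. Let $v^2+H<\infty$ initially. Set
$E=0$ for $k>R$, discarding the energy sent there, and evaluate $m$ in
$\theta$ at the delayed time $\max(1,t-\sigma)$. On each step of length
$\sigma$, (\ref{eq}) is then an ordinary differential equation in
$L^1(0,R)$ with a bounded quadratic right side. It preserves positivity
and does not increase the energy, so it has a global solution. We let
$\sigma\to0$ and then $R\to\infty$.

In both limits $\eta\ge0$, and $G$ is bounded in $L^3(1,T)$. In the first
limit this is because $G\le tRv^2$. In the second it follows from Lemma 2,
which still holds because discarding energy only lowers $\int\psi E\,dk$.
Lemma 1(ii) then bounds $H$, and gives $E(k,t)\le E(k,1)+c_Tk^3$ for
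$t\le T$. With Lemma 1(i), the spectra are equicontinuous in $t$ with
values in $L^1$ on bounded intervals of $k$.

A subsequence thus converges weakly on such intervals at every $t$, and
$m_k$ and $\theta$ converge locally uniformly. The modes above a large $Q$
contribute $O(1/Q)$ to $\Gamma(k)$. They contribute $O(Q^{-1/3})$ to
$\int_1^T\eta(k)\,dt$, as in the proof of Lemma 3. Hence $\Gamma(k)$ and
$\int\eta(k)\,dt$ converge, and the limit obeys the integrated form of
(\ref{eq}). Condition (\ref{class}) follows from (\ref{flux}) and Fatou's
lemma.

Within the closure, then, the two-scale picture of reference 7 is correct
for $n_*<n<4$. PLE holds, but only in a range that carries a vanishing
fraction of the energy. The range that joins the energy-containing eddies
is a $k^4$ spectrum, whose coefficient is at least a constant times
$\ell^{4-n_*}$. The same holds for initial spectra $O(k^4)$, so the
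positivity of the backtransfer exponent, which reference 7 took as an
input, is a consequence of (\ref{eq}). For the other exponents
$1\le n<4$, Theorem 2 and the identities in (\ref{sep}) give a criterion:
a widening $k^4$ range appears exactly when the energy exceeds the
classical law $t^{-2(n+1)/(n+3)}$ by a factor tending to infinity.

Several questions stay open. Our constants are far from optimal, and the
$n_*$ they produce is presumably very close to 4. We have not shown that
the breakdown extends down to the numerical value $3.45$, nor that the
rescaled spectrum converges to a unique $k^4$ profile. The theorems concern
the closure and not the Navier-Stokes equations. However, the proof of
(\ref{key}) uses only the monotonicity of the energy, the representation
(\ref{duh}) and the estimates of Lemma 3. It should therefore be useful for
other closures and decay problems in which a positive backtransfer competes
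with an eddy viscosity.

\section*{References}

\noindent
$^1$M. Lesieur, {\it Turbulence in Fluids}, 3rd ed. (Kluwer, Dordrecht, 1997).

\noindent
$^2$T. von K\'arm\'an and L. Howarth, ``On the statistical theory of
isotropic turbulence,'' Proc. Roy. Soc. Lond. A {\bf 164}, 192 (1938).

\noindent
$^3$A. N. Kolmogorov, ``On degeneration of isotropic turbulence in an
incompressible viscous liquid,'' Dokl. Akad. Nauk SSSR {\bf 31}, 538 (1941).

\noindent
$^4$I. Proudman and W. H. Reid, ``On the decay of a normally distributed
and homogeneous turbulent velocity field,'' Phil. Trans. Roy. Soc. Lond. A
{\bf 247}, 163 (1954).

\noindent
$^5$S. N. Gurbatov, S. I. Simdyankin, E. Aurell, U. Frisch, and G. T\'oth,
``On the decay of Burgers turbulence,'' J. Fluid Mech. {\bf 344}, 339 (1997).

\noindent
$^6$G. L. Eyink and J. Xin, ``Self-similar decay in the Kraichnan model of
a passive scalar,'' J. Stat. Phys. {\bf 100}, 679 (2000).

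\noindent
$^7$G. L. Eyink and D. J. Thomson, ``Free decay of turbulence and breakdown
of self-similarity,'' Phys. Fluids {\bf 12}, 477 (2000);
arXiv:chao-dyn/9908006.

\noindent
$^8$M. Lesieur and D. Schertzer, ``Amortissement autosimilaire d'une
turbulence \`a grand nombre de Reynolds,'' J. M\'ecanique {\bf 17}, 609 (1978).

\noindent
$^9$M. Lesieur and S. Ossia, ``3D isotropic turbulence at very high
Reynolds numbers: EDQNM study,'' J. Turbulence {\bf 1}, 007 (2000).

\noindent
$^{10}$M. Meldi and P. Sagaut, ``On non-self-similar regimes in homogeneous
isotropic turbulence decay,'' J. Fluid Mech. {\bf 711}, 364 (2012).

\noindent
$^{11}$T. Ishida, P. A. Davidson, and Y. Kaneda, ``On the decay of isotropic
turbulence,'' J. Fluid Mech. {\bf 564}, 455 (2006).

\noindent
$^{12}$A. Rodhiya and K. R. Sreenivasan, ``The asymptotic state of decaying
turbulence,'' arXiv:2602.12501 (2026).

\noindent
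$^{13}$M. Escobedo and J. J. L. Vel\'azquez, {\it On the Theory of Weak
Turbulence for the Nonlinear Schr\"odinger Equation}, Mem. Amer. Math. Soc.
{\bf 238} (2015).

\noindent
$^{14}$A. Soffer and M.-B. Tran, ``On the energy cascade of 3-wave kinetic
equations: beyond Kolmogorov-Zakharov solutions,'' Commun. Math. Phys.
{\bf 376}, 2229 (2020).

\noindent
$^{15}$S. A. Orszag, ``Analytical theories of turbulence,'' J. Fluid Mech.
{\bf 41}, 363 (1970).

\noindent
$^{16}$A. Pouquet, M. Lesieur, J.-C. Andr\'e, and C. Basdevant, ``Evolution
of high Reynolds number two-dimensional turbulence,'' J. Fluid Mech.
{\bf 72}, 305 (1975).

\noindent
$^{17}$I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series,
and Products} (Academic Press), formula 3.665.2.

\end{document}
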